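\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bJs}{\mathbf J^\star}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tY}{\tilde Y}
\newcommand{\tS}{\tilde S}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\sing}{sing}
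\DeclareMathOperator{\Pic}{Pic}

\title{On the number of lines on quartic surfaces\\ with a non-simple double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Degtyarev and Rams, a non-$K3$ quartic surface whose singularities are isolated double points has at most twenty lines. We show that the number of lines takes exactly the values $0,1,\dots,18,20$, each of them already over $\QQ$, and we list, up to projective equivalence, all such quartics with more than sixteen lines. We also find all values in each of the three series of these surfaces. For the $\bJ$-series, where the maximum was unknown, it is sixteen, attained by exactly one quartic for each elliptic curve.
\end{abstract}

\section{Introduction}

Counting lines on quartic surfaces in $\PP^3(\CC)$ is a classical problem. A smooth quartic has at most $64$ lines, see \cite{Segre,RS,DIS}. In the smooth case much more than the bound is known: \cite{DIS} determines all values of the number of lines and classifies the quartics with more than $52$ lines.

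Our subject is the non-$K3$ quartics with at worst isolated double points. They form three series, $\bX$, $\bJs$, and $\bJ$ (see \S\ref{s.known}). Gonz\'alez-Alonso and Rams \cite{GR} proved that a member of the $\bX$-series has at most $20$ lines and found an example with $20$. Degtyarev and Rams \cite[Theorem~1.1 and Addendum~1.2]{DR} extended this bound to all three series, excluded the value $19$, and restricted the configurations and singularities of quartics with $18$ or $20$ lines. Their lattice theoretic conditions are only necessary. They leave open which of the candidates exist and what the maximum is in the $\bJ$-series. The aim of this paper is to settle these questions and to replace the bound with a classification like that of \cite{DIS}.

We prove the following statements. (Singularities are named in Arnold's notation, as in \cite{DR}.)

\begin{theorem}[see \S\ref{proof.values}]\label{th.values}
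A non-$K3$ quartic $S\subset\PP^3(\CC)$ with at worst isolated double points and exactly $N$ lines exists if and only if $0\le N\le18$ or $N=20$. The values of $N$ within each series are exactly those in Table~\ref{tab.values}.
\end{theorem}

\begin{addendum}[see \S\ref{proof.Q}]\label{add.Q}
Each of the values $0,\dots,18,20$ is attained by a quartic which is defined over $\QQ$ together with each of its lines.
\end{addendum}

\begin{theorem}[see \S\ref{proof.large}]\label{th.large}
Up to projective equivalence, the quartics $S$ as in Theorem~\ref{th.values} with more than $16$ lines are exactly those of Table~\ref{tab.large} and Lemma~\ref{lem.X12}. In particular:
\begin{enumerate}
\item $S$ has $20$ lines if and only if, in suitable coordinates, it is given by
\begin{equation}\label{eq.20}
w^2z^2+2wz(x^2-y^2+2axy)+4axy(x^2-y^2)=2b(x^2+y^2)z^2+cz^4
\end{equation}
with $a(a^2-1)(b^2-c)(b^2-a^2c)\ne0$. These quartics form one irreducible family with two moduli. One has $\sing(S)=\bX_{1,0}$ if $c\ne0$ and $\sing(S)=\bX_{1,0}\oplus\bA_1$ if $c=0$.
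\item The quartics with $18$ lines form five pairwise disjoint irreducible families, each with one modulus. All of them have $\sing(S)=\bX_{1,0}$.
\item The sets of singularities of the quartics with $17$ lines are exactly $\bX_{1,0}$, $\bX_{1,0}\oplus\bA_1$, $\bX_{1,1}$, $\bX_{1,1}\oplus\bA_1$, and $\bX_{1,2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[see \S\ref{proof.J}]\label{th.J}
The maximal number of lines in the $\bJ$-series is $16$. Up to projective equivalence, it is attained exactly by the quartics
\begin{multline}\label{eq.16}
(x^2-wz)^2=2wy^3+2x^2z(Ay+Bz)+5Ay^4+20By^3z\\
-5A^2y^2z^2-4AByz^3-(A^3+8B^2)z^4,
\end{multline}
where $4A^3+27B^2\ne0$. Each has a single singular point, of type $\bJ_{2,0}$. Two of them are projectively equivalent if and only if the elliptic curves $v^2=y^3+Ay+B$ are isomorphic.
\end{theorem}

Thus, the bound of $20$ lines can be lowered for every type of non-simple double point but one.

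\begin{corollary}[see \S\ref{proof.values}]\label{cor.types}
Let $S$ be as in Theorem~\ref{th.values}, and let $O\in S$ be a non-simple point. If $O$ is of type $\bX_{1,0}$, $\bX_{1,1}$, $\bX_{1,2}$, $\bZ_{11}$, $\bJ_{2,0}$, or $\bJ_{2,1}$, the sharp bound on the number of lines is $20$, $17$, $17$, $16$, $16$, or $13$, respectively. For any other type, $S$ has at most $16$ lines.
\end{corollary}

We do not determine the sharp bound for each of the remaining types.

\begin{table}[t]
\caption{The number of lines in the three series}\label{tab.values}
\[
\begin{array}{clll}
\hline
\text{series}&\text{known from \cite{GR,DR}}&\text{exact set of values}&\text{ref}\\
\hline
\bX&\le18\text{ or }20;\ 20\text{ attained}&1,\dots,18,\ 20&\S\ref{S.X},\ \S\ref{s.smallX}\\
\bJs&\le12;\ 12\text{ attained}&1,\dots,12&\S\ref{s.smallJs}\\
\bJ&\le13\text{ or }16;\ \text{maximum unknown}&0,\dots,13,\ 16&\S\ref{S.J},\ \S\ref{s.smallJ}\\
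\hline
\end{array}
\]
\end{table}

The method is to record, besides the Picard lattice, the restriction of line bundles to the exceptional curve over $O$. This homomorphism determines the surface and its lines, and it can be prescribed. The tools are classical. The plane models of rational quartics are due to M.~Noether \cite{Noether} (see also \cite{Ducat}). Periods of rational surfaces with an anticanonical curve were developed by Looijenga \cite{Looijenga} and M\'erindol \cite{Merindol}, and Urabe \cite{Urabe} applied them to singularities of quartics. For quartics with a \emph{triple} point, the group law on the exceptional curve is used to count lines in \cite[\S3.3]{DR}.

Our arguments need no computer. The only computer aided result that we quote is Theorem~\ref{th.known}(3), which is not used in the proof of Theorem~\ref{th.large}.

\subsection*{Contents of the paper}
In \S\ref{S.geometry} we state the known results that we need and describe the $\bX$-series by means of del Pezzo surfaces of degree $2$. In \S\ref{S.X} we reduce the classification of large configurations to a problem on the root system $\bD_4$ and prove Theorem~\ref{th.large}. Theorem~\ref{th.J} is proved in \S\ref{S.J}. In \S\ref{S.small} we construct the smaller configurations and complete the remaining proofs.

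\begin{convention}
The ground field is $\CC$. A \emph{root} on a rational surface is a class $r$ with $r^2=-2$, $r\cdot K=0$, and an \emph{exceptional class} is a class $L$ with $L^2=L\cdot K=-1$. The $n$-torsion of an abelian group $G$ is denoted by $G[n]$.
\end{convention}

\section{Geometry of quartics with a non-simple double point}\label{S.geometry}

\subsection{The three series}\label{s.known}

Let $S$ be as in Theorem~\ref{th.values}, with a non-simple point $O$ and minimal resolution $\tS$. By \cite[\S2.1]{DR}, there are coordinates $(x:y:z:w)$ in which $O=(0:0:0:1)$ and $S$ is given by one of the equations
\begin{gather}
w^2z^2+wzQ_2(x,y)+H_4(x,y,z)=0,\label{eq.X}\\
w^2z^2+w\bigl(y^3+zQ_2(x,y)\bigr)+H_4(x,y,z)=0,\label{eq.J}
\end{gather}
where $Q_2=\sum q_{ij}x^iy^j$ and $H_4=\sum h_{ijk}x^iy^jz^k$ are forms of degrees $2$ and $4$. The $\bX$-series is given by \eqref{eq.X}. The $\bJs$-series is given by \eqref{eq.J} with $q_{20}=h_{400}=h_{310}=0$, $h_{301}\ne0$. The $\bJ$-series is given by \eqref{eq.J} with $4h_{400}=q_{20}^2\ne0$, $2h_{310}=q_{20}q_{11}$, $h_{301}=0$. All lines through $O$ lie in the plane $z=0$. There is at least one such line if $S\in\bX$ or $\bJs$, and none if $S\in\bJ$.

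\begin{theorem}[see {\cite[\S2, \S3.4, \S3.6, \S3.7, \S4]{DR}}]\label{th.known}
Let $S$ be as above.
\begin{enumerate}
\item If $S$ has more than $16$ lines, then $S\in\bX$, $S$ is rational, and four distinct lines pass through $O$.
\item If $S\in\bJs$, it has at most $12$ lines, and $12$ is attained.
\item If $S\in\bJ$, it is rational and has $16$ or at most $13$ lines. In the former case, $O$ is the only singular point and its exceptional curve is irreducible; moreover, the lines can be arranged in a $4\times4$ grid so that two of them meet if and only if they share a row or a column.
\item On the minimal resolution of a rational normal quartic, $-K$ is the fundamental cycle over the only non-simple point $O$. One has $K^2=-3$ if $O$ is triple, $K^2=-2$ in the $\bX$-series, and $K^2=-1$ otherwise. If this cycle is an irreducible smooth, nodal, or cuspidal curve, then $O$ is, respectively, of type $\bX_{1,0}$, $\bX_{1,1}$, $\bZ_{11}$ (for $K^2=-2$) or $\bJ_{2,0}$, $\bJ_{2,1}$, $\bE_{12}$ (for $K^2=-1$). A $(-4)$-curve and a $(-2)$-curve meeting at two points give $\bX_{1,2}$.
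\end{enumerate}
\end{theorem}

\subsection{Periods}\label{s.periods}

Let $D$ be an irreducible reduced curve of arithmetic genus $1$ with a smooth point $o$. The smooth locus of $D$ is a group $G$ with origin $o$. It is an elliptic curve, $\CC^*$, or $\CC$ if $D$ is smooth, nodal, or cuspidal, respectively. A line bundle $\mathcal O_D(\sum n_iq_i)$ is determined by its degree and its \emph{sum} $\sum n_iq_i\in G$. If $D$ lies on a surface $X$, the \emph{period} $\f\colon\Pic X\to G$ sends a bundle to the sum of its restriction to $D$.

Periods can be prescribed. Given $\lambda,c_1,\dots,c_n\in G$, embed $D$ in $\PP^2$ by the bundle of degree $3$ and sum $\lambda$, and blow up $c_1,\dots,c_n$ in this order, each time on the strict transform of $D$. We obtain a surface with $D\in|{-K}|$ and with the standard basis $l,e_1,\dots,e_n$ of the Picard group, such that
\begin{equation}\label{eq.blowup}
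\f(l)=\lambda,\qquad \f(e_i)=c_i.
\end{equation}

\begin{lemma}\label{lem.root}
Let $X$ be a smooth rational surface and $Z\in|{-K}|$. If a root $r$ restricts to the trivial bundle on $Z$, then $r$ or $-r$ is effective.
\end{lemma}

\begin{proof}
Otherwise $h^0(r+K)=0$ and $h^2(r+K)=h^0(-r)=0$. Since $\chi(r+K)=0$, also $h^1(r+K)=0$. Hence the section $1$ of $\mathcal O_Z$ lifts to a section of $r$, a contradiction.
\end{proof}

\subsection{The $\bX$-series and del Pezzo surfaces}\label{s.dP}

To a quartic \eqref{eq.X} we assign the double plane
\[
Y=\{u^2+uQ_2+H_4=0\}\subset\PP(1,1,1,2),
\]
its anticanonical curve $D=\{z=0\}$, and the divisor $p_0+p_1+p_2+p_3$ cut on $D$ by $u=0$. The substitution $u=wz$ identifies $S\smallsetminus\{z=0\}$ with $Y\smallsetminus D$.

A \emph{line} on $Y$ is a curve mapped isomorphically onto a line in $\PP^2$. It is the graph of a quadratic form $u$ on that line. For $q\in D$, let $n(q)$ be the number of lines on $Y$ that pass through $q$ and are not contained in $D$. The lines on $S$ in the plane $z=0$ correspond to the distinct points among the $p_i$. The other lines on $S$ are graphs of linear forms $w$, so they correspond to the lines on $Y$, not in $D$, for which $u$ is divisible by $z$. Thus,
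\begin{equation}\label{eq.count}
\#\{\text{lines on }S\}=\sum_{q\in\{p_0,\dots,p_3\}}\bigl(1+n(q)\bigr).
\end{equation}

Assume that $S$ is rational and the $p_i$ are distinct. Then $D$ is reduced and smooth at each $p_i$. The branch quartic of $Y$ is reduced since $S$ is normal, and it is not a union of four concurrent lines since $S$ is rational. Hence $Y$ has only simple singularities, and its minimal resolution $\tY$ is a weak del Pezzo surface of degree $2$. The surface $\tS$ is the blow-up of $\tY$ at the $p_i$, and the exceptional divisor over $O$ is the strict transform of the preimage of $D$ in $\tY$. The other singular points of $S$ are those of $Y\smallsetminus D$.

We use the following standard facts, see \cite[Chapter~8]{Dolgachev}. The roots of $\tY$ form a system $\bE_7$, and there are $56$ exceptional classes. Distinct exceptional classes have $L\cdot L'\in\{0,1,2\}$, the value $2$ meaning that $L+L'=-K$. The lines are the exceptional classes that are non-negative on all $(-2)$-curves.

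\begin{lemma}\label{lem.four}
For a smooth point $q$ of $D$ one has $n(q)\le4$. If $n(q)=4$, the four lines satisfy $L_i\cdot L_j=1$ for $i\ne j$ and $\sum L_i=-2K$, and $D$ is irreducible.
\end{lemma}

\begin{proof}
If three lines pass through $q$, no two of them add up to $-K$, since the third has $L\cdot(-K)=1$. So all products equal $1$. For four such lines, $\sum L_i+2K$ is orthogonal to $K$ and has square $0$; hence it vanishes. A fifth line through $q$ would have $L\cdot(-2K)=4$, which is absurd. Finally, the $L_i$ meet $D$ only at $q$, whereas their sum must meet each component of $D$.
\end{proof}

From now on $D$ is irreducible. We take for $o$ a smooth ramification point of $D\to\PP^1$, so that $K|_D$ has sum $0$; this choice is unique up to $G[2]$. The fibers of $D\to\PP^1$ are the pairs $\{q,-q\}$, and
\begin{equation}\label{eq.points}
p_0+p_1+p_2+p_3=0,\qquad p_i+p_j\ne0\quad\text{for }i\ne j.
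\end{equation}
Let $\Lambda\subset\Pic\tY$ be the orthogonal complement of the $(-2)$-curves lying over points of $D$. Bundles in $\Lambda$ descend to a neighborhood of $D$ in $Y$, so we have the period $\f\colon\Lambda\to G$, with $\f(K)=0$.

\begin{convention}\label{conv.extend}
If $Y$ is singular at a point of $D$, then $\Lambda\ne\Pic\tY$. In this case we extend $\f$ to $\Pic\tY$ generically. Namely, we send a basis of a complement of $\Lambda$ to elements of $G$ that are linearly independent over $\ZZ$ modulo the subgroup generated by $\f(\Lambda)$ and the $p_i$.
\end{convention}

Let $W_\f$ be the group generated by the reflections in the roots in $\ker\f$.

\begin{lemma}\label{lem.orbits}
The roots in $\ker\f$ form the root system of the singularities of $Y\smallsetminus D$. The number $n(p_i)$ equals the number of $W_\f$-orbits of exceptional classes $L$ with $\f(L)=p_i$.
\end{lemma}

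\begin{proof}
All classes in question lie in $\Lambda$. The $(-2)$-curves over $Y\smallsetminus D$ are in $\ker\f$. Conversely, a root in $\ker\f$ is effective up to sign, by Lemma~\ref{lem.root} applied to the total transform of $D$. It is then supported over one singular point, which is not on $D$ because the root is in $\Lambda$. Next, the lines through $p_i$ are the exceptional classes $L\in\Lambda$ with $\f(L)=p_i$ that are non-negative on the $(-2)$-curves over $Y\smallsetminus D$. These inequalities define a fundamental chamber of $W_\f$, which contains exactly one element of each orbit.
\end{proof}

The next statement is a form of the Torelli theorem for anticanonical pairs, cf.\ \cite{Looijenga,Merindol}.

\begin{proposition}\label{prop.X}
Let $(D,o)$ be as in \S\ref{s.periods}. Let $\f\colon\ZZ l\oplus\bigoplus_{i=1}^7\ZZ e_i\to G$ be a homomorphism with $\f(K)=0$, where $K=\sum e_i-3l$, and let $p_0,\dots,p_3\in G$, not necessarily distinct, satisfy \eqref{eq.points}. Then these data come from a normal quartic $S\in\bX$ such that $Y$ is smooth along $D$. This quartic is unique up to projective equivalence.
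\end{proposition}

\begin{proof}
Let $\tY$ be the surface \eqref{eq.blowup}. Since $D$ is irreducible and $D^2=2$, it is a weak del Pezzo surface. Its anticanonical model $Y\subset\PP(1,1,1,2)$ is smooth along $D=\{z=0\}$. The divisor $\sum p_i$ is cut on $D$ by a form $\alpha u+q(x,y)$. It is not a sum of two fibers of $D\to\PP^1$, so $\alpha\ne0$, and we take this form as the new coordinate $u$. Substituting $u=wz$ and shifting $w$ by a linear form, we obtain an equation \eqref{eq.X}. The quartic is not singular along any line in $z=0$, because $Y$ is smooth at the $p_i$. Hence it is normal.

The coordinate $u$ is unique up to a factor and multiples of $z$, so $(Y,D,\sum p_i)$ determines $S$. Any $\tY$ with $Y$ smooth along $D$ is of the form \eqref{eq.blowup} for some standard basis, and any two standard bases differ by an element of $W(\bE_7)$. It remains to note that composing $\f$ with the reflection in a simple root $r$ does not change the pair $(\tY,D)$ given by \eqref{eq.blowup}. If $\f(r)=0$, then $\f$ itself is unchanged. Otherwise, the reflection is realized by interchanging two distinct points or by the quadratic transformation at three non-collinear points.
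\end{proof}

\section{Large configurations via the root system $\bD_4$}\label{S.X}

In this section $S$ has more than $16$ lines. By Theorem~\ref{th.known}(1), \S\ref{s.dP} applies and the $p_i$ are distinct. By \eqref{eq.count} and Lemma~\ref{lem.four}, we can assume that $n(p_0)=4$. Then $D$ is irreducible and
\begin{equation}\label{eq.nine}
\nu:=n(p_1)+n(p_2)+n(p_3)\ge9.
\end{equation}
The number of lines on $S$ is $8+\nu$.

\subsection{The reduction to $\bD_4$}\label{s.D4}

We use Hesse's notation. The exceptional classes are $L_{ij}$ and $-K-L_{ij}$, where $\{i,j\}$ runs over the pairs in an $8$-element set. Explicitly, $L_{i8}=e_i$ and $L_{ij}=-K-l+e_i+e_j$ for $i,j\le7$. The product of two distinct classes $L_{ij}$ is $1$ if the pairs are disjoint and $0$ otherwise. The homomorphisms $\f$ with $\f(K)=0$ are exactly those of the form
\[
\f(L_{ij})=t_i+t_j+p,\qquad \textstyle\sum t_i+4p=0.
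\]
Indeed, the change $t_i\mapsto t_i+c$, $p\mapsto p-2c$ has no effect, and one may take $t_i=\f(e_i)$, $t_8=-p=\f(l)$. Since $G$ is divisible, we can instead arrange that $p=p_0$.

The group $W(\bE_7)$ is transitive on the ordered triples of exceptional classes with pairwise products $1$: the successive stabilizers $W(\bE_6)$ and $W(\bD_5)$ are transitive on the $27$ and $10$ choices. Hence, renaming the indices $\pm1,\dots,\pm4$, we can assume that the four lines through $p$ are $L_k:=L_{k,-k}$. Then $t_{-k}=-t_k$ and $4p=0$. We put $\tau:=2p$.

Let $R=\{\pm\e_i\pm\e_j\}\subset\ZZ^4$ be the root system $\bD_4$, with the usual \emph{positive} product. It consists of three \emph{frames}, such as $\{\pm\e_1\pm\e_2,\pm\e_3\pm\e_4\}$. Distinct vectors in one frame are orthogonal or opposite, and vectors in different frames have product $\pm1$. Write $\e_{-k}=-\e_k$ and $t(v)=\sum v_kt_k$.

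Up to scale, the projection to the orthogonal complement of $L_1,\dots,L_4$ maps the $48$ exceptional classes other than $L_k$, $-K-L_k$ two-to-one onto $R$. The two classes over $v=\e_i+\e_j$ are $L_{ij}$ and $-K-L_{-i,-j}$, with periods
\begin{equation}\label{eq.lifts}
t(v)+p\qquad\text{and}\qquad t(v)+p+\tau.
\end{equation}
The roots of $\bE_7$ are $L_{ik}-L_{jk}$ and $L_{ij}+L_{kl}+K$, with all indices distinct. Exactly $24$ of them are orthogonal to $L_1,\dots,L_4$. We call them \emph{long} and identify them with their projections. Their periods are
\begin{equation}\label{eq.long}
\f(\pm2\e_k)=\pm2t_k,\qquad \f(\pm\e_1\pm\e_2\pm\e_3\pm\e_4)=\pm t_1\pm t_2\pm t_3\pm t_4+\tau.
\end{equation}
The periods of the other roots are $\tau$, $t(v)$, and $t(v)+\tau$, $v\in R$. Since $\sum L_k=-2K$, every $(-2)$-curve is orthogonal to each $L_k$. By Lemma~\ref{lem.orbits}, only long roots can lie in $\ker\f$. Thus, with $\psi(v):=t(v)\bmod\tau$,
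\begin{equation}\label{eq.regular}
\tau\ne0,\qquad \psi(v)\ne0\ \text{ in }\ G/\langle\tau\rangle\quad\text{for all }v\in R.
\end{equation}
Conversely, \eqref{eq.regular} implies $n(p)=4$. Note that $D$ is not cuspidal, as $\tau$ has order $2$.

Write $p_i=p+g_i$ and $\eta_i=g_i\bmod\tau$. The $p_i$ are distinct and satisfy \eqref{eq.points} if and only if
\begin{equation}\label{eq.g}
g_1+g_2+g_3=0,\qquad g_1,g_2,g_3\text{ are distinct},\qquad \eta_i\ne0.
\end{equation}
For $\eta\ne0$, let $R_\eta=\{v\in R\mid\psi(v)=\eta\}$, and let $n(\eta)$ be the number of $W_\f$-orbits in $R_\eta$. By \eqref{eq.lifts} and Lemma~\ref{lem.orbits},
\[
n(p_i)=n(\eta_i)=n(-\eta_i).
\]

\begin{remark}\label{rem.moves}
We are free to make the following changes of notation.
\begin{enumerate}
\item Any symmetry of $R$ can be applied. Indeed, the signed permutations of indices and the reflections in long roots preserve $\{L_1,\dots,L_4\}$, and they generate the automorphism group $W(\mathbf F_4)$ of $R$.
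\item One element of $G[2]$ can be added to all $t_k$, as this does not change $\f$.
\item The element $\tau$ can be added to any two of $t_1,\dots,t_4$. For example, the product of the reflections in $L_1+L_3+K$ and $L_2+L_3+K$ changes $\f(L)$ by $\bigl(L\cdot(L_1+L_2)\bigr)\tau$, which adds $\tau$ to $t_1$ and $t_2$.
\end{enumerate}
\end{remark}

\subsection{Points on three or four lines}

Call $\eta\ne0$ \emph{rich} if $n(\eta)\ge3$. A \emph{triangle} is a triple of vectors in $R$ with sum $0$. It has one vector in each frame.

\begin{lemma}\label{lem.rich}
Two vectors in $R_\eta$ from different frames have product $-1$. If $\eta$ is rich, then, up to a symmetry of $R$, one of the following holds.
\begin{enumerate}
\item The order of $\eta$ is $2$. One has $\eta\in G[2]/\langle\tau\rangle$ and $2t_3=2t_4=\tau$.
\item The order of $\eta$ is $3$, and $R_\eta$ is a triangle.
\item The order of $\eta$ is at least $4$, possibly infinite. The set $R_\eta$ contains $\e_1-\e_2$ and $\e_2\pm\e_3$, and $2t_3=\tau$.
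\end{enumerate}
\end{lemma}

\begin{proof}
If $v,v'\in R_\eta$ had product $1$, then $v-v'\in R$ would violate \eqref{eq.regular}. If $v,v'\in R_\eta$ are orthogonal, then $v-v'$ is a long root with period $0$ or $\tau$, and the reflection in it interchanges $v$ and $v'$. So the period is $\tau$ if $v$ and $v'$ are in different orbits.

Pick three vectors in different orbits, and suppose first that they are in one frame. They are not pairwise orthogonal, since three elements equal to $\tau$ do not add up to $0$. So we can take them to be $\pm(\e_4+\e_3)$ and $\e_4-\e_3$. Then $2t_3=2t_4=\tau$, and $\eta$ is the class of $t_3+t_4\in G[2]$.

If they are in three frames, they form a triangle and $3\eta=0$. Any vector in $R_\eta$ has product $-1$ with two of them, hence product $2$ with the third, and so equals the third.

If they are in two frames, we can take them to be $\e_1-\e_2$ and $\e_2\pm\e_3$. Then $2t_3=\tau$, and $2\eta=\psi(\e_1+\e_3)$ and $3\eta=\psi(\e_1+\e_2)$ are non-zero.
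\end{proof}

Suppose that $\eta:=\eta_1$ is rich and has order $m\ge4$. Put $g:=g_1$ and $H:=\langle\eta\rangle$. By Lemma~\ref{lem.rich}(3) and Remark~\ref{rem.moves}(2), we can assume that $t_3=p$. Since $-(p+\tau)=p$, Remark~\ref{rem.moves} lets us add $\tau$ to any one of $t_1,t_2,t_4$. Hence we can assume that
\begin{equation}\label{eq.normal}
(t_1,t_2,t_3,t_4)=(p+2g,\ p+g,\ p,\ p+s),
\end{equation}
where $s\in G$ may be replaced with $-s$ or $s+\tau$. Put $\sigma=s\bmod\tau$. The values of $\psi$ on one half of $R$ are
\begin{equation}\label{eq.values}
\begin{array}{c|c|c|c|c|c}
\e_1-\e_2,\ \e_2\pm\e_3&\e_1\pm\e_3&\e_1+\e_2&\e_4\pm\e_3&\e_4\pm\e_2&\e_4\pm\e_1\\ \hline
\eta&2\eta&3\eta&\sigma&\sigma\pm\eta&\sigma\pm2\eta
\end{array}
\end{equation}
Condition \eqref{eq.regular} becomes $\sigma\notin\{0,\pm\eta,\pm2\eta\}$. By \eqref{eq.long}, the roots in $\ker\f$ are, up to sign,
\begin{equation}\label{eq.kernel}
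\begin{aligned}
&2\e_1\quad\text{if }4g=\tau;\qquad\qquad 2\e_4\quad\text{if }2s=\tau;\\
&\text{exactly one of }\e_1+\e_2\pm\e_3+\delta\e_4\quad\text{if }3\eta+\delta\sigma=0\quad(\delta=\pm1).
\end{aligned}
\end{equation}
All numbers $n(\cdot)$ can be read from \eqref{eq.values} and \eqref{eq.kernel}.

\subsection{The classification}

\begin{table}[t]
\caption{Quartics with more than $16$ lines (see Convention~\ref{conv.table})}\label{tab.large}
\small
\[
\begin{array}{lcclccc}
\hline
\text{row}&g_2&s&\text{conditions}&n&\text{node}&\dim\\
\hline
20&g+\tau&*&m=4,\ 4g=0,\ \sigma\notin H&4,4,4&2s=\tau&2\\
\hline
18a&s&*&\langle g,s\rangle\cong(\ZZ/4)^2,\ \tau=2g+2s&4,4,2&\text{never}&1\\
18b&g+\tau&4g&m=8,\ 8g=0&3,3,4&\text{never}&1\\
18c&2g&4g&m=8,\ 8g=0&3,4,3&\text{never}&1\\
18d&4g&4g&m=8,\ 8g=0&3,4,3&\text{never}&1\\
18e&4g+\tau&4g&m=8,\ 8g=0&3,4,3&\text{never}&1\\
\hline
17a&g+\tau&4g&m\ge7,\ 8g\ne0&3,3,3&m=7,8&2\\
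17b&g+\tau&*&m=5,\ \sigma\notin H&3,3,3&2s=\tau&2\\
17c&s&*&m\ge4,\ 2s=0,\ \sigma\notin\{0,\eta,\dots,4\eta\}&3,4,2&m=4&2\\
17d&2g\text{ or }2g+\tau&4g&m=7&3,3,3&\text{always}&1\\
17e&2g\text{ or }2g+\tau&4g&m=9&3,3,3&\text{never}&1\\
17f&&&\text{see \eqref{eq.17f}}&3,3,3&\text{never}&1\\
\hline
\end{array}
\]
\end{table}

\begin{convention}\label{conv.table}
Each row of Table~\ref{tab.large} describes data as in Proposition~\ref{prop.X}. The curve $D$ is smooth or nodal, $p\in G$ has order $4$, $\tau=2p$, and the four points are $p$ and $p+g_i$, where $g_3=-g_1-g_2$. In all rows but the last, $g_1=g$ and $\f$ is given by \eqref{eq.normal}. The symbols $\eta,\sigma,H$, and $m\le\infty$ are as above, and $*$ means that $s$ is subject only to the conditions listed. In the last row, the $g_i$ and $t_k$ are any elements such that
\begin{equation}\label{eq.17f}
\langle\eta_1,\eta_2\rangle\cong(\ZZ/3)^2,\qquad \psi(v)=v_1\eta_1+v_2\eta_2+v_3\eta_3+v_4(\eta_1-\eta_2).
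\end{equation}
The name of a row is the number of lines. The last three columns show the numbers $n(p_1),n(p_2),n(p_3)$, the condition for $S$ to have a node, and the number of moduli, including that of $D$.
\end{convention}

\begin{theorem}\label{th.table}
The data of a quartic with more than $16$ lines can be brought to one of the forms in Table~\ref{tab.large}. Conversely, any data in the table define a quartic with the stated number of lines. Apart from $O$, it has one node in the cases indicated and no other singular points.
\end{theorem}

\begin{proof}
By \eqref{eq.nine}, at least two of $\eta_1,\eta_2,\eta_3$ are rich. By Lemma~\ref{lem.four}, $n(\eta_i)\le4$, and equality implies $4p_i=0$, hence $4\eta_i=0$. By \eqref{eq.g}, the $\eta_i$ are not all equal and $\eta_i\ne-\eta_j$ for $i\ne j$. In particular, if two of them coincide, their order is at least $4$.

\smallskip\noindent\emph{Case 1: all rich $\eta_i$ have order $2$ or $3$.}
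Two of them cannot have order $2$, since $G[2]/\langle\tau\rangle$ has at most one non-zero element. Nor can both orders occur. Indeed, if $2t_3=2t_4=\tau$, each vector in the frame $\{\pm\e_1\pm\e_3,\pm\e_2\pm\e_4\}$ shares its value with an orthogonal vector, so no fiber of $\psi$ is a triangle. Thus we can assume that $R_{\eta_1}$ and $R_{\eta_2}$ are triangles and $\langle\eta_1,\eta_2\rangle\cong(\ZZ/3)^2$.

Let $R_{\eta_1}=\{\e_1-\e_2,\e_2-\e_3,\e_3-\e_1\}$, and let $\rho$ be the cyclic permutation $\e_1\mapsto\e_2\mapsto\e_3\mapsto\e_1$. Then $\psi(\rho v)=\psi(v)-(v_1+v_2+v_3)\eta_1$. For the three vectors in $R_{\eta_2}$, the sums $v_1+v_2+v_3$ lie in $\{\pm1,\pm2\}$ and add up to $0$. So they are $\pm(2,-1,-1)$, all congruent modulo $3$. Hence $\psi$ is constant on each of the eight triangles $\pm R_{\eta_1}$, $\pm\rho^jR_{\eta_2}$, and its values on them are the eight non-zero elements of $\langle\eta_1,\eta_2\rangle$. These triangles exhaust $R$. Every long root is a difference of two orthogonal vectors in $R$, so $\psi$ vanishes on none. Thus $W_\f$ is trivial and $\nu=9$.

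We can write $\psi(v)=\sum v_kx_k$ with $x_k\in\langle\eta_1,\eta_2\rangle$. The $x_k$ are non-zero and distinct up to sign, so a signed permutation gives \eqref{eq.17f}. Conversely, \eqref{eq.17f} takes the values $\eta_1$ and $\eta_2$ on the triangles
\[
\{-\e_2-\e_3,\ \e_2+\e_4,\ \e_3-\e_4\},\qquad\{-\e_1-\e_3,\ \e_1-\e_4,\ \e_3+\e_4\},
\]
and the same argument applies. This is row $17f$.

\smallskip
In the remaining cases $\eta=\eta_1$ is rich of order $m\ge4$, and we use \eqref{eq.normal}. By \eqref{eq.values} and \eqref{eq.kernel}, $n(\eta)=4$ if $4g=0$; otherwise $n(\eta)=3$.

\smallskip\noindent\emph{Case 2: two of the $\eta_i$ coincide.}
Their common value is rich, so we can assume that $\eta_1=\eta_2$. Then $g_2=g+\tau$ and $\nu=2n(\eta)+n(2\eta)$.

If $m=4$, then $\sigma\notin H$ and
\[
R_\eta=\{\e_2\pm\e_3,\ \pm\e_1-\e_2\},\qquad R_{2\eta}=\{\pm\e_1\pm\e_3\}.
\]
So $\nu=8$ if $4g=\tau$, and $\nu=12$ if $4g=0$. The latter is row $20$.

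If $m\ge5$, then $2\eta$ must be rich. Its order is not $2$, so $R_{2\eta}$ contains a vector having product $-1$ with both $\e_1\pm\e_3$. This vector is $-\e_1\pm\e_2$ or $-\e_1\pm\e_4$. Hence $m=5$ or $\sigma=\pm4\eta$. If $m=5$, then $\sigma\notin H$ and $R_{2\eta}=\{\e_1\pm\e_3,-\e_1-\e_2\}$, which gives row $17b$. Otherwise we take $s=4g$, and \eqref{eq.regular} means that $m\ge7$. For $s=4g$, formulas \eqref{eq.values} and \eqref{eq.kernel} give the following numbers (we omit those not needed):
\begin{equation}\label{eq.s4}
\begin{array}{l|c|cccc}
&\text{roots in }\ker\f&n(\eta)&n(2\eta)&n(3\eta)&n(4\eta)\\ \hline
m=7&\text{one pair}&3&3&3&\\
m=8,\ 8g=0&\text{none}&3&4&3&4\\
m=8,\ 8g=\tau&\pm2\e_4&3&3&2&2\\
m=9&\text{none}&3&3&3&\\
m\ge10&\text{none}&3&3&&
\end{array}
\end{equation}
(For $m=7$ each fiber has four vectors, two of which are interchanged by the reflection.) We obtain rows $18b$ and $17a$.

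\smallskip
From now on the $\eta_i$ are distinct up to sign, and $\eta_1$ has the largest order among the rich ones. Put $\zeta=\eta_2$, so that $\zeta+\eta=-\eta_3$. By \eqref{eq.nine},
\begin{equation}\label{eq.six}
n(\zeta)+n(\zeta+\eta)\ge5,\quad\text{and this sum is at least $6$ unless $4g=0$}.
\end{equation}
The vectors with $v_4=1$ and those with $v_4=-1$ form two \emph{strings}, with \emph{centers} $\sigma$ and $-\sigma$. On a string with center $c$, the values of $\psi$ are $c+j\eta$, $j=-2,-1,0,0,1,2$. So each string contributes at most three vectors to $R_\zeta\cup R_{\zeta+\eta}$. If $m\ge5$, it contributes three only if $c\in\{\zeta,\zeta+\eta\}$.

\smallskip\noindent\emph{Case 3: $\sigma\notin H$.}
If $\zeta\in H$, then $m\ge6$, since $H$ has three non-zero elements distinct up to sign. In this case $\pm\eta$ are the only rich elements of $H$, a contradiction. So $\zeta\notin H$, and only the strings contribute. By \eqref{eq.six} both do, whence $\pm\sigma\in\zeta+H$ and $2\sigma\in H$.

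Let $m\ge5$. Then both $\pm\sigma$ are in $\{\zeta,\zeta+\eta\}$. As $\eta_2\ne\eta_3$, this forces $2\sigma=0$, and we can assume that $s=g_2$. We have
\begin{equation}\label{eq.17c}
R_\sigma=\{\pm\e_3\pm\e_4\},\qquad R_{\sigma+\eta}=\{\e_2\pm\e_4\}.
\end{equation}
These sets have $4+2$ orbits if $2s=0$ and $2+1$ orbits if $2s=\tau$. So we are in row $17c$.

Let $m=4$. If $2\sigma=\pm\eta$, then $\eta_2$ and $\eta_3$ have order $8$, contrary to the choice of $\eta_1$. In the other two cases, note that one of $\zeta$, $\zeta+\eta$ is $\sigma$ or $\sigma+2\eta$, and the other is $\sigma\pm\eta$, whose fiber has two vectors.

Suppose that $2\sigma=0$. Then \eqref{eq.17c} holds and $R_{\sigma+2\eta}=\{\pm\e_1\pm\e_4\}$. Again \eqref{eq.six} forces $2s=0$. It follows that $4g=\tau$, as otherwise $\tau$, $2g$, $s$ would be independent in $G[2]$. Then $n(\sigma+2\eta)=2$, so $\sigma\in\{\eta_2,\eta_3\}$, and we are in row $17c$.

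Suppose that $2\sigma=2\eta$. Then $\sigma+2\eta=-\sigma$, and we can assume that $s=g_2$. Here $R_\sigma=\{\e_4\pm\e_3,-\e_4\pm\e_1\}$. If $4g=\tau$, then $\nu=3+3+2$. So $4g=0$. If $2s=2g$, then $s-g\in G[2]=\langle2g,\tau\rangle$, contrary to $\sigma\notin H$. Hence $2s=2g+\tau$ and $\nu=4+4+2$. This is row $18a$.

\smallskip\noindent\emph{Case 4: $\sigma\in H$.}
We can assume that $\sigma=k\eta$ with $3\le k\le m/2$. All values of $\psi$, hence all $\eta_i$, are in $H$. Interchanging $\eta_2$ and $\eta_3$ if necessary, we have $\zeta=j\eta$ with $j\ge2$ and $j+1\le m/2$. The contributions to $R_\zeta\cup R_{\zeta+\eta}$ of the two strings are
\[
\beta=\max\bigl(0,\,3-\operatorname{dist}(k,\{j,j+1\})\bigr),\qquad \gamma=\max\bigl(0,\,3-(m-k-j-1)\bigr).
\]

Suppose that $\gamma=3$, that is, $m=2k$ and $j+1=k$. Then $\eta_3=\sigma$. We interchange $\eta_2$ and $\eta_3$ and take $s=g_2$. If $m\ge10$, then \eqref{eq.17c} holds and we get row $17c$. If $m=8$, then \eqref{eq.s4} gives rows $18d$ and $18e$. If $m=6$, then $R_{2\eta}=\{\e_1\pm\e_3,-\e_2\pm\e_4\}$ lies in one frame, so $n(2\eta)\le2$ by Lemma~\ref{lem.rich}. In the six-element set $R_{3\eta}=\{\pm\e_3\pm\e_4,\pm(\e_1+\e_2)\}$, the orbit of each of $\pm(\e_1+\e_2)$ has at least three elements by \eqref{eq.kernel}. So $n(3\eta)\le3$, and \eqref{eq.six} fails.

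Suppose that $\gamma\le2$; then $m\ge7$. The vectors with $v_4=0$ contribute $3$ if $j=2$, $1$ if $j=3$, and $0$ if $j\ge4$. By \eqref{eq.six}, only the following possibilities remain:
\[
j=2,\ k=3;\qquad j=2,\ k=4,\ m\in\{8,9\};\qquad j=3,\ (k,m)\in\{(3,8),(4,9)\}.
\]
If $k=3$ and $m\ge8$, then $R_{2\eta}=\{\e_1\pm\e_3,\e_4-\e_2\}$ lies in one frame, so $n(2\eta)\le2$. Also $n(3\eta)\le3$: for $m\ge9$ the fiber has three vectors, and for $m=8$ we have $12\eta\ne0$. For $m=8$, the fiber $R_{4\eta}$ has two vectors. So \eqref{eq.six} fails in all these cases.

If $(j,k,m)=(3,4,9)$, then $\eta':=\eta_3=5\eta$ is rich and of order $9$, and the three values are $\eta',2\eta',-3\eta'$. Starting again with $\eta'$ in place of $\eta$, we get $j=2$.

Thus $j=2$, $m\in\{7,8,9\}$, and $\sigma=\pm4\eta$. We take $s=4g$, and $g_2$ is $2g$ or $2g+\tau$. By \eqref{eq.s4}, the values $m=7$ and $m=9$ give rows $17d$ and $17e$, whereas $m=8$ requires $8g=0$ and gives $18$ lines. In the last case, $g_2=2g$ is row $18c$. If $g_2=2g+\tau$, then $n(p_2)=4$ and $p_1-p_3=4g+\tau=2p_2$. Taking $p_2$ for $p_0$, we are in Case 2, hence in row $18b$.

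\smallskip
Conversely, the data in each row satisfy \eqref{eq.regular} and \eqref{eq.g}, so Proposition~\ref{prop.X} gives a quartic. The numbers $n(\eta_i)$ have been computed above, and the singularities are given by Lemma~\ref{lem.orbits} and \eqref{eq.kernel}.
\end{proof}

If $D$ is nodal, all finite subgroups of $G$ are cyclic. This leaves exactly rows $17a$, $17b$, $17d$, and $17e$. It remains to consider the surfaces $Y$ singular at the node of $D$, to which Proposition~\ref{prop.X} does not apply.

\begin{lemma}\label{lem.X12}
If $S$ has more than $16$ lines and $Y$ is singular at a point of $D$, then the data are as in row $17b$ and $\Lambda=(2\e_4)^\perp$. Conversely, for $D$ nodal, the data of row $17b$ restricted to $(2\e_4)^\perp$ come from a unique such quartic. It has $17$ lines and $\sing(S)=\bX_{1,2}$.
\end{lemma}

\begin{proof}
The curve $D$ is singular, hence nodal. By Convention~\ref{conv.extend}, some value of $\f$ has no non-zero multiple in $\langle\f(\Lambda),p_0,\dots,p_3\rangle$. This rules out rows $17a$, $17d$, $17e$. In row $17b$ it shows that $\Lambda$ consists of the classes whose period does not involve $s$. Thus $\Lambda=r^\perp$, where $r=2\e_4$. There are no roots in $\ker\f$, so $\tY$ has a single $(-2)$-curve $C$, which we can assume to have class $r$. Then $\sing(S)=\bX_{1,2}$ by Theorem~\ref{th.known}(4).

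Choose a standard basis with $r=l-e_1-e_2-e_3$. The $e_i$ are disjoint $(-1)$-curves. Contracting them maps the preimage $Z$ of $D$, a cycle of two rational curves, onto the union of a conic and the line $C$. So $(\tY,Z)$ is recovered from the restriction $\Pic\tY=\Lambda\oplus\ZZ e_1\to\Pic Z$. On $\Lambda$ this map is given by $\f$. It sends $e_1$ to a smooth point of $Z$ on $C$, which is unique up to automorphisms of $Z$ over $D$. Conversely, define the map by this rule, embed $Z$ in $\PP^2$ by the image of $l$, and blow up the images of the $e_i$. This gives the required $\tY$, and $S$ is obtained from it as in Proposition~\ref{prop.X}.
\end{proof}

\subsection{Proof of Theorem~\ref{th.large}}\label{proof.large}

The list of surfaces and their singularities are given by Theorem~\ref{th.table}, Proposition~\ref{prop.X}, Lemma~\ref{lem.X12}, and Theorem~\ref{th.known}(4). In particular, we have statement (3), and $D$ is smooth if $S$ has $18$ or $20$ lines. The surface $Y$ is recovered from the projection of $S$ from $O$. Hence $S$ determines its data up to finitely many choices, which gives the numbers of moduli.

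\smallskip\noindent\emph{Eighteen lines.}
Another choice of $p$ with $2p=\tau$ amounts to a change of the origin. So each of rows $18b$--$18e$ is parametrized by the elliptic curves with an embedding of $\ZZ/2\times\ZZ/8$, and this modular curve is irreducible. Row $18a$ is parametrized by the elliptic curves with a basis $g,s$ of $G[4]$. There are two components, distinguished by the Weil pairing. They give the same quartics, since interchanging $p_1$ and $p_2$ interchanges $g$ and $s$.

Row $18a$ differs from the others by the numbers $n(p_i)$. In the other rows, let $P,P'$ be the points with $n=4$ and $Q,Q'$ those with $n=3$. In rows $18b$ and $18c$ we have $2P\ne2P'$, and $Q-Q'=2P+2P'$ holds only in the latter. In rows $18d$ and $18e$ we have $2P=2P'$, and $P-P'=4Q$ holds only in the former. These relations do not depend on any choices, so the five families are disjoint.

\smallskip\noindent\emph{Twenty lines.}
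In row $20$ we have $2p_0=2p_3\ne2p_1=2p_2$. Write $Y$ as $U^2=\Delta(x,y,z)$. We use Kowalevski's observation \cite{Kowalevski} that four concurrent bitangents give an involution. The four lines through $p_i$ form a divisor in $|{-2K}|$ that is not invariant under $U\mapsto-U$. So it is given by $U=V(x,y,z)$ for a quadratic form $V$. If $p_i$ lies over $(1:0:0)$, then $V^2-\Delta$ depends only on $y,z$, and $V(1,0,0)\ne0$ since $2p_i\ne0$. Completing the square in $V$, we see that $\Delta$ is invariant under a reflection $\rho_i$ that preserves the form $z$ and has its center at the image of $p_i$. On the line $z=0$, this reflection permutes the branch points of $D$ without fixing any. So it is induced by a translation of $D$ of order $2$, namely by $2p_i$.

The group generated by the $\rho_i$ acts on the space $\{z=0\}$ through a finite group, since it preserves the form $\Delta(x,y,0)$ with simple roots. This action is faithful. Indeed, invariance under a non-trivial shift $(x,y)\mapsto(x+\alpha z,y+\beta z)$ would make $\Delta=0$ a union of concurrent lines. So the group is finite, and we can assume that it fixes $(0,0,1)$. On the line $z=0$, the pairs $\rho_0,\rho_3$ and $\rho_1,\rho_2$ induce two distinct commuting involutions. Hence we can take the centers to be $(1:0)$, $(0:1)$ and $(1:\pm1)$. Then $\Delta$ is even in $x$ and in $y$, and symmetric in $x,y$.

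The quartic is $(wz+q)^2=\Delta$, where $q(x,y)$ is a quadratic form such that $q^2-\Delta(x,y,0)$ is a non-zero multiple of $xy(x^2-y^2)$. Comparing the coefficients of $x^3y$ and $xy^3$ and rescaling, we get $q=x^2-y^2+2axy$ with $a\ne0$, and
\[
\Delta=(x^2-y^2)^2+4a^2x^2y^2+2b(x^2+y^2)z^2+cz^4.
\]
This is \eqref{eq.20}. Now $\Delta=\bigl(x^2+(2a^2-1)y^2+bz^2\bigr)^2-f(y,z)$, where
\[
f=4a^2(a^2-1)y^4+4b(a^2-1)y^2z^2+(b^2-c)z^4.
\]
The lines through $p_0$ correspond to the roots of $f$ other than $z=0$. There are four of them if and only if $a(a^2-1)(b^2-c)(b^2-a^2c)\ne0$. By symmetry, the same holds for $p_3$. It also holds for $p_1$ and $p_2$: rotating $(x,y)$ through $\pi/4$ and dividing $\Delta$ by $a^2$ replaces $(a,b,c)$ with $(1/a,b/a^2,c/a^2)$, which preserves the condition.

Conversely, under this condition $\Delta(x,y,0)$ has simple roots and the section $z=0$ of $S$ is reduced. So $S$ is normal, and it has $20$ lines by \eqref{eq.count}. Finally, $Y$ has at most one singular point, which must lie over the fixed point $(0:0:1)$. It is present if and only if $c=0$.\qed

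\begin{remark}
For $20$ lines, two graphs are left as candidates in \cite[\S3.4]{DR}. The sixteen lines away from $O$ form a $4\times4$ grid, and the points $p_i$ turn it into a Latin square, that of $\ZZ/4$ or that of $(\ZZ/2)^2$. In row $20$, by \eqref{eq.lifts}, the four lines through $p_1$ meet the $L_k$ with $k$ in $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,1\}$, respectively. So these eight lines form an octagon, and only the square of $\ZZ/4$ occurs.
\end{remark}

\section{Sharp bound for the $\bJ$-series via conic bundles}\label{S.J}

\subsection{Lines and subset sums}

Let $(D,o)$ be as in \S\ref{s.periods}, and let $a_1,\dots,a_9,b\in G$ satisfy
\begin{equation}\label{eq.ab}
2b=a_1+\dots+a_9,\qquad a_i\ne0,\qquad a_i\ne\pm a_j\quad\text{for }i\ne j.
\end{equation}
Let $X$ be the surface \eqref{eq.blowup} with basis $l,e_0,\dots,e_9$ and periods $\f(l)=\f(e_0)=b$, $\f(e_i)=a_i$. Put $F=l-e_0$ and $h=2D+F$. This is Noether's system of plane septics \cite{Noether}.

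\begin{proposition}\label{prop.J}
The system $|h|$ maps $X$ birationally onto a quartic $S\in\bJ$ and contracts only $D$. The lines on $S$ are in a bijection with the subsets $I\subset\{1,\dots,9\}$ of odd size such that $\sum_{i\in I}a_i=b$. Every $S\in\bJ$ with a single singular point and irreducible exceptional curve is obtained in this way.
\end{proposition}

\begin{proof}
We have $F|_D=\mathcal O(2o)$ and $D|_D=\mathcal O(-o)$, so $h|_D$ is trivial and $h^2=4$. The pencil $|F|$ is a ruling whose fibers cut the pairs $\{q,-q\}$ on $D$. By \eqref{eq.ab}, it has nine singular fibers, each consisting of two $(-1)$-curves $e_i$ and $F-e_i$. The fiber $F_0$ through $o$ is smooth and tangent to $D$.

Start with $h^0(F)=2$, $h^1(F)=0$ and use the restriction sequence to $D$ twice. We get $h^0(D+F)=3$, $h^1(D+F)=0$, and $h^0(h)=4$. A basis of $H^0(h)$ is
\[
\delta^2\kappa_0,\quad\delta^2\kappa_1,\quad\delta\xi,\quad w.
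\]
Here $\delta$ defines $D$, the sections $\kappa_0,\kappa_1$ span $H^0(F)$, and $\kappa_0$ defines $F_0$. The restriction $\xi|_D$ has a simple zero at $o$, and $w$ vanishes nowhere on $D$. In particular, $|h|$ has no base points.

Suppose that these sections satisfy a quadratic relation. The orders of vanishing along $D$ show that it involves neither $w^2$ nor $w\delta\xi$. After division by $\delta^2$ it reads
\[
\alpha\xi^2+w\mu_1+\delta\xi\mu_1'+\delta^2\mu_2=0,
\]
where $\mu_1,\mu_1',\mu_2$ are forms in $\kappa_0,\kappa_1$. If $\alpha=0$, successive restrictions to $D$ show that all three forms vanish. If $\alpha\ne0$, then $\mu_1$ vanishes at $o$, hence on $F_0$. On $F_0$, the sections $\xi^2$, $\delta\xi$, $\delta^2$ vanish at $o$ to orders $2$, $3$, $4$, a contradiction. So the image $S$ lies in no quadric, and $X\to S$ is birational onto a quartic.

A general member of $|h|$ has genus $3$, so a general plane section of $S$ is smooth and $S$ is normal. A contracted curve $C\ne D$ would have $C\cdot D=C\cdot F=0$, and no fiber has such a component. By Theorem~\ref{th.known}(4), the image $O$ of $D$ is a non-simple double point.

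A curve $C$ with $h\cdot C=1$ has $D\cdot C=0$ and $F\cdot C=1$. Thus no line passes through $O$, and $S\in\bJ$. The class of $C$ is $e_0+dF-\sum_{i\in I}e_i$ for a subset $I$. It is trivial on $D$ if and only if $|I|=2d+1$ and $\sum_{i\in I}a_i=b$. Conversely, such a class is a root of degree $1$, so it is effective by Lemma~\ref{lem.root}. It is represented by a line plus a multiple of $D$, and this multiple is zero since the class is orthogonal to $D$.

Now let $S\in\bJ$ be as in the last statement. Let $D=-K$ be the exceptional curve on $\tS$, $h$ the hyperplane class, and $F:=h-2D$. Then $F^2=0$ and $F\cdot D=2$, so $h^0(F)\ge2$ by the Riemann--Roch theorem. An irreducible curve $C$ with $F\cdot C<0$ would have $C^2<0$ and $0\le h\cdot C<2D\cdot C$. It would be a $(-1)$-curve that is either contracted or a line through $O$, and both are impossible. So $F$ is nef and defines a ruling. Smooth rational curves on $\tS$ have square at least $-2$, and a $(-2)$-curve in a fiber would be contracted by $h$. Hence there are nine singular fibers, each a pair of $(-1)$-curves. Contracting one curve in each pair gives $\mathbb F_n$ with $n\le2$. Changing one choice changes the parity of $n$, so we can assume that $n=1$.

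Define $o$ by $D|_D=\mathcal O(-o)$. Since $h|_D$ is trivial, $\f(F)=\f(D)=0$. So $\tS$ is a surface $X$ as above, with $2b=\sum a_i$. We have $a_i\ne\pm a_j$ because the nine fibers are distinct. If $a_i=0$, then $D+e_i$ is trivial on $D$. As $h^1(e_i)=0$, it has a section vanishing nowhere on $D$, hence nowhere on $e_i$. Then $|D+e_i|$ is a base point free pencil of curves of genus $1$ and degree $h\cdot e_i=2$, which is absurd.
\end{proof}

\begin{remark}\label{rem.signs}
Contracting $F-e_i$, $F-e_j$ instead of $e_i$, $e_j$ replaces $e_0$ with $e_0+F-e_i-e_j$. Hence the change $(a_i,a_j,b)\mapsto(-a_i,-a_j,b-a_i-a_j)$ does not affect $S$. Neither does a permutation of the $a_i$.
\end{remark}

\begin{lemma}\label{lem.16}
The quartic in Proposition~\ref{prop.J} has $16$ lines if and only if $D$ is smooth and $\{\pm a_1,\dots,\pm a_9\}=G[4]\smallsetminus0$. For each smooth $D$ there is exactly one such quartic, up to projective equivalence.
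\end{lemma}

\begin{proof}
Suppose that $S$ has $16$ lines. Let $M\subset K^\perp$ be spanned by $h$ and the nine lines of a $3\times3$ subgrid, see Theorem~\ref{th.known}(3). The adjacency matrix of the subgrid has eigenvalues $4$, $1$, $-2$, with multiplicities $1$, $4$, $4$. So the Gram matrix of the nine vectors $\ell-h/4$ has eigenvalues $-1/4$, $-1$, $-4$, with the same multiplicities, and $\det M=-256$. The lattice $K^\perp$ is unimodular of rank $10$, so $M$ has index $16$ in it. Since $\f(M)=0$, the order of $\Gamma:=\f(K^\perp)$ divides $16$.

The group $\Gamma$ contains $a_i=\f(D+e_i)$ and $b=\f(D+e_0)$. Up to sign, it has $\frac12(|\Gamma|+|\Gamma[2]|)-1\le9$ non-zero elements. Hence $|\Gamma|=16$, $|\Gamma[2]|=4$, and the $\pm a_i$ exhaust $\Gamma\smallsetminus0$. If $\Gamma\cong\ZZ/2\times\ZZ/8$, exactly five of the $a_i$ have a non-zero first coordinate, contrary to $\sum a_i=2b$. Thus $\Gamma=G[4]\cong(\ZZ/4)^2$, and $D$ is smooth.

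Conversely, let $D$ be smooth and let the $a_i$ represent the nine non-zero elements of $G[4]$ up to sign. Each non-zero coset of $G[2]$ contains two of them. So $\sum a_i\in G[2]$, and any $b$ as in \eqref{eq.ab} lies in $G[4]$. Every non-trivial character $\chi$ of $G[4]$ takes the value $-1$ at some $a_i$. Therefore, the number of all subsets with sum $b$ is
\[
\frac1{16}\sum_\chi\chi(-b)\prod_{i=1}^9\bigl(1+\chi(a_i)\bigr)=\frac{2^9}{16}=32.
\]
Passing to the complement preserves the sum $b$ and changes the parity, so $16$ of these subsets are odd.

For the uniqueness we use Remark~\ref{rem.signs}. Taking $a_j$ of order $2$, we can change the sign of any single $a_i$. Taking both $a_i$ and $a_j$ of order $2$, we can shift $b$ by any non-zero element of $G[2]$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.J}}\label{proof.J}

In view of Theorem~\ref{th.known}(3), Proposition~\ref{prop.J}, and Lemma~\ref{lem.16}, it remains to identify the surface $S$ given by \eqref{eq.16}. Put $f_3=y^3+Ay+B$ and
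\[
f_6=y^6+5Ay^4+20By^3-5A^2y^2-4ABy-A^3-8B^2.
\]
By the formula for the fourth division polynomial \cite[Exercise~3.7]{Silverman}, $f_3f_6$ has nine simple roots. They are the $y$-coordinates of the non-zero $4$-torsion points of the curve $v^2=f_3(y)$. In the chart $z=1$, the substitution $U=x^2-w+y^3$ turns \eqref{eq.16} into
\begin{equation}\label{eq.conic}
U^2=2f_3(y)\,x^2+f_6(y),
\end{equation}
which is smooth. The section $z=0$ is the irreducible curve $x^4=2wy^3+5Ay^4$, smooth away from $O$. So $O$ is the only singular point of $S$, and no line passes through it.

In the chart $w=1$, use the coordinates $x$, $y$, $v=x^2-z$ with weights $1$, $2$, $3$. The principal part of the equation is $v^2=2(y^3+Ayx^4+Bx^6)$. Hence $O$ is of type $\bJ_{2,0}$ and $S\in\bJ$. The curve $D$ is given by this principal part in $\PP(1,2,3)$, and $o$ is its point $x=0$. The functions $y$ and $z$ vanish to order $2$ along $D$, so they span the pencil $|F|$, and $y/z$ restricts to the Weierstrass coordinate $y/x^2$ on $D$. By \eqref{eq.conic}, the nine singular fibers lie over the roots of $f_3f_6$. Thus $\{\pm a_i\}=G[4]\smallsetminus0$.\qed

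\begin{example}
For $A=-1$, $B=0$ we get the quartic
\[
(x^2-wz)^2=2wy^3-2x^2yz-5y^4-5y^2z^2+z^4.
\]
For each root $\alpha$ of $\alpha^2-2\alpha+3=0$, substitution shows that it contains the lines
\[
x=\pm(z-\alpha y),\ \ w=(1-2\alpha)y\qquad\text{and}\qquad x=\pm i(y-\alpha z),\ \ w=3y+(2-2\alpha)z.
\]
The other eight lines are their images under $(x,y,z,w)\mapsto(ix,-y,z,-w)$.
\end{example}

\section{Small configurations}\label{S.small}

\subsection{The $\bX$-series}\label{s.smallX}

Take any $D$ and an element $\theta\in G$ of infinite order. In Proposition~\ref{prop.X}, let $\f(l)=49\theta$ and $\f(e_i)=(13+2i)\theta$. All simple roots have period $-2\theta$, so there are no roots in $\ker\f$. The periods of the exceptional classes are $\pm(13+2i)\theta$ and $\pm(23-2i-2j)\theta$, where $i\ne j$ range over $1,\dots,7$. Hence, for odd $k$,
\[
n(k\theta)=3\ \text{ if }|k|\le9,\qquad 2\ \text{ if }11\le|k|\le17,\qquad 1\ \text{ if }19\le|k|\le27,
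\]
and $n(q)=0$ for all other $q\in G$. By \eqref{eq.count}, the following quadruples of multiples of $\theta$ give $N$ lines:
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
N&p_0,\dots,p_3&N&p_0,\dots,p_3&N&p_0,\dots,p_3\\ \hline
2&2,2,2,-6&7&2,11,19,-32&12&1,3,19,-23\\
3&2,2,4,-8&8&1,2,19,-22&13&1,7,11,-19\\
4&2,4,6,-12&9&1,2,11,-14&14&3,7,9,-19\\
5&2,19,29,-50&10&1,2,3,-6&15&1,3,7,-11\\
6&2,19,21,-42&11&3,7,19,-29&16&1,3,5,-9
\end{array}
\]
For $N=1$, let $D$ be smooth and let all $p_i$ equal one point of order $4$.

\subsection{The $\bJs$-series}\label{s.smallJs}

Let $D$ be smooth, and let $\f\colon\bE_8\to G$ vanish on no root. Extend $\f$ to $\ZZ K\oplus\bE_8$ by $\f(K)=0$. Then \eqref{eq.blowup} gives a smooth del Pezzo surface $Y$ of degree $1$. It is a sextic in $\PP(1,1,2,3)$, with coordinates $(y,z,\xi,\omega)$ and $D=\{z=0\}$. Its $(-1)$-curves are the graphs of pairs of forms $\xi(y,z)$, $\omega(y,z)$ lying on $Y$, and their classes are $r-K$, where $r$ is a root.

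\begin{lemma}\label{lem.Js}
Let $q\in G$, $2q\ne0$, and let $n$ be the number of roots with $\f(r)=q$. Then there is a quartic $S\in\bJs$ with $n+1$ lines if $3q\ne0$, and with $n+2$ lines if $3q=0$.
\end{lemma}

\begin{proof}
Choose coordinates with $q=(1:0:0:0)$. Since $2q\ne0$, the equation of $Y$ contains $\omega y^3$. After a change of $\omega$, it contains none of $y^6$, $y^5z$, $\xi y^4$. Substitute $\xi=xz$, $\omega=wz^2$ and divide by $z^2$. After rescaling and a shift of $w$, the result is an equation \eqref{eq.J} of the $\bJs$-series. The quartic $S$ is smooth for $z\ne0$. Its section $z=0$ is
\[
y^2(wy+h_{220}x^2+h_{130}xy+h_{040}y^2)=0.
\]
The only multiple component is $y=0$, along which $S$ is generically smooth since $h_{301}\ne0$. So $S$ is normal. This section contains two lines if $h_{220}=0$ and one otherwise. The equality $h_{220}=0$ means that the tangent $\omega=0$ to $D$ at $q$ is inflectional, that is, $3q=0$.

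The affine curves $y/z=\mathrm{const}$ on $S$ are irreducible cubics. So the remaining lines are graphs of linear forms $x(y,z)$, $w(y,z)$, and they give $(-1)$-curves through $q$. Conversely, on a $(-1)$-curve through $q$ both $\xi$ and $\omega$ are divisible by $z$, and then the equation of $Y$ shows that $z^2$ divides $\omega$. There are $n$ such curves.
\end{proof}

Send $k$ of the eight simple roots to an element $q$ of infinite order, and the others to elements independent of $q$ and of each other. This gives $k+1$ lines, $0\le k\le8$.

Next, send all simple roots to an element $q$ of order $30$. The heights of the roots are non-zero and lie between $-29$ and $29$. So $n=9$, counting the simple roots and the lowest root, and we get $10$ lines.

Finally, let $q,q'$ be a basis of $G[3]$. The lattice $\bE_6$ is generated by $3\bA_2$, with simple roots $\alpha_i,\beta_i$, and $\gamma=\frac13\sum(2\alpha_i+\beta_i)$. Put $\f(\alpha_i)=\f(\beta_i)=q$ and $\f(\gamma)=q'$, and extend $\f$ to $\bE_8$ generically. Only the roots of $3\bA_2$ have periods in $\langle q\rangle$, nine with period $q$ and nine with period $-q$. This gives $11$ lines.

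\subsection{The $\bJ$-series}\label{s.smallJ}

In Proposition~\ref{prop.J}, take $a_i=i\theta$ for $i\le8$, $a_9=(2k-36)\theta$, and $b=k\theta$. Passing to complements, we see that the lines correspond to the subsets $I\subset\{1,\dots,8\}$ of any size with $\sum_{i\in I}i\theta=k\theta$. The coefficients of $\prod_{i=1}^8(1+T^i)=\sum c_kT^k$ satisfy $c_k=c_{36-k}$, and
\[
(c_0,\dots,c_{13})=(1,1,1,2,2,3,4,5,6,7,8,9,10,11).
\]
If $\theta$ has infinite order and $-1\le k\le13$, then \eqref{eq.ab} holds, and we get all values from $0$ to $11$. For $k=13$, condition \eqref{eq.ab} also holds if $\theta$ has order $23$ or $19$. We then get $c_{13}+c_{36}=12$ or $c_{13}+c_{32}=13$ lines, respectively. In these two cases $D$ can be smooth or nodal.

\subsection{Proof of Theorem~\ref{th.values} and Corollary~\ref{cor.types}}\label{proof.values}

The values absent from Table~\ref{tab.values} are excluded by \S\ref{s.known} and Theorem~\ref{th.table}. The others are realized by Theorems~\ref{th.table}, \ref{th.J}, \ref{th.known}(2), and \S\S\ref{s.smallX}--\ref{s.smallJ}.

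The bounds in the corollary follow from Theorems~\ref{th.large}, \ref{th.J}, and \ref{th.known}. The first two of these also give the sharpness for $\bX_{1,0}$, $\bX_{1,1}$, $\bX_{1,2}$, and $\bJ_{2,0}$. For $\bZ_{11}$ take $D$ cuspidal in \S\ref{s.smallX}, and for $\bJ_{2,1}$ take $D$ nodal in \S\ref{s.smallJ}.\qed

\subsection{Proof of Addendum~\ref{add.Q}}\label{proof.Q}

Suppose that the plane cubic $D$, the points blown up in \eqref{eq.blowup}, and the $p_i$ (in the $\bX$-series) are defined over $\QQ$. Then so is $S$. The Galois group acts trivially on the Picard group, and a negative curve is determined by its class. So each line is defined over $\QQ$.

For $N\le16$, use \S\ref{s.smallX} and \S\ref{s.smallJ} with a cuspidal cubic, for which $G(\QQ)=\QQ$, and $\theta=1$.

For data of the form \eqref{eq.normal}, translate all points of $D$ by $-p$; this does not change the surface. By \eqref{eq.lifts}, the point of $D$ corresponding to each exceptional class then lies in $\langle\tau,g,s\rangle$, and so do the $p_i$. Since $l$ is a sum of three exceptional classes, it suffices that $\tau,g,s$ be rational. For $N=17$, use row $17a$ and a split nodal cubic, with $\tau=-1$ and $g=2$ in $G(\QQ)=\QQ^*$. Finally, there are elliptic curves over $\QQ$ with a group of rational points $\langle\tau\rangle\times\langle\theta\rangle\cong\ZZ/2\times\ZZ/8$, see \cite{Kubert}. For $N=18$, use row $18b$ with $g=\theta$. For $N=20$, use row $20$ with $g=2\theta$ and $s=\theta$.\qed

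\end{document}
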